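\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Pc}{Pc}

\title{Co-Hopfian Coxeter groups and towers of reflection subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all co-Hopfian Coxeter groups of finite rank. A Coxeter group is isomorphic to a proper subgroup of itself if and only if it splits visually over a subgroup which is self-normalizing in neither factor, or has an irreducible affine parabolic subgroup that can be dilated inside the group. Both conditions can be decided from the Coxeter matrix. The right-angled case answers a question of A.~Genevois. We also show that a Coxeter group is isomorphic to a proper subgroup of finite index only if it has an affine component. The proofs rest on a study of chains of parallel walls in ascending unions of Coxeter groups.
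\end{abstract}

\maketitle

\section{Introduction}

\subsection{Self-embeddings of Coxeter groups}

A group is \emph{co-Hopfian} if each of its injective endomorphisms is surjective. In negative curvature this property is governed by splittings. Z.~Sela \cite{Sela} proved that a non-elementary torsion-free hyperbolic group is co-Hopfian exactly when it is freely indecomposable, and C.~Moioli \cite{Moioli} showed that all one-ended hyperbolic groups are co-Hopfian. For geometrically finite Kleinian groups without $2$--torsion, T.~Delzant and L.~Potyagailo \cite{DP} gave a criterion in terms of splittings over elementary subgroups.

Let $(W,S)$ be a Coxeter system; the set $S$ is always assumed finite. The isomorphism problem for Coxeter groups has recently been solved by E.~Fioravanti \cite{Fio}, but much less is known about embeddings. P.-E.~Caprace \cite[Section~1.1]{Cap} proved that if $W$ is $2$--spherical, that is, if $st$ has finite order for all $s,t\in S$, then $W$ is co-Hopfian precisely when it has no affine component. Following E.~Rips and Z.~Sela \cite{RS}, he deduces this from the finiteness of the set of self-embeddings up to conjugation. That finiteness fails in general once $W$ splits. For right-angled Coxeter groups, A.~Genevois \cite[Question~6.3]{Gen} asked which graphs give co-Hopfian groups. He obtained an algorithm for triangle-free graphs, leaving the description of the graphs open even in that case.

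We solve the problem for all Coxeter groups. Let $\Gamma$ be the graph with vertex set $S$ in which distinct vertices $s,t$ are adjacent when $st$ has finite order. For $J\subset S$, put $W_J=\la J\ra$ and let $J^\perp$ be the set of elements of $S\setminus J$ commuting with all of $J$.

A \emph{separation} is a partition $S=L\sqcup C\sqcup R$, with possibly empty parts, such that no edge of $\Gamma$ joins $L$ to $R$. It gives a \emph{visual splitting} $W=W_{L\cup C}*_{W_C}W_{C\cup R}$. We call the separation \emph{extensible} if
\[
N_{W_{L\cup C}}(W_C)\neq W_C\qquad\text{and}\qquad N_{W_{C\cup R}}(W_C)\neq W_C .
\]
We call a subset $J\subset S$ \emph{dilatable} if it is irreducible affine with $|J|\geq3$ and if, for each connected component $X$ of $\Gamma\setminus(J\cup J^\perp)$, some element of $J$ has no neighbor in $X$.

\begin{thmintro}\label{thm:main}
For any Coxeter system $(W,S)$ of finite rank, the following are equivalent.
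\begin{itemize}
\item[(i)] $W$ is not co-Hopfian.
\item[(ii)] $W$ has infinitely many conjugacy classes of subgroups isomorphic to $W$.
\item[(iii)] $W$ has a proper reflection subgroup of the same type as $(W,S)$.
\item[(iv)] $S$ has an extensible separation or a dilatable subset.
\end{itemize}
Moreover, there is an algorithm which decides from the Coxeter matrix whether $W$ is co-Hopfian.
\end{thmintro}

The type of a reflection subgroup is the Coxeter matrix of its canonical generators; see Section~\ref{sect:refl}. The two conditions in (iv) correspond to two familiar ways of producing self-embeddings: conjugating one factor of an amalgam by an element which centralizes the edge group, and applying a Euclidean homothety. The content of the theorem is that one of them is available whenever there is any proper self-embedding at all, whether or not it preserves reflections.

If $W$ is $2$--spherical, no separation is extensible and the dilatable subsets are the affine components, so we recover Caprace's result. If $W$ is hyperbolic, there is no dilatable subset, and an extensible separation must have $W_C$ finite because it yields a subgroup $W_C\times\Z$. An example with a dilatable subset, but with no extensible separation and no affine component, is obtained from $\{a,b,c\}$ of type $\widetilde A_2$ by adding a generator $x$ with $m_{xa}=m_{xb}=4$ and $m_{xc}=\infty$.

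In the right-angled case we obtain the answer to Genevois' question, for all graphs.

\begin{corintro}\label{cor:racg}
The right-angled Coxeter group defined by a finite graph $\Gamma$ is co-Hopfian if and only if any two distinct non-adjacent vertices of $\Gamma$ are joined by an induced path of length at least $3$.
\end{corintro}

\subsection{Subgroups of finite index}

A non-elementary hyperbolic group is never isomorphic to a proper subgroup of finite index; N.~Lazarovich \cite{Laz} proved more generally that its isomorphic finite index subgroups have equal indices. For Coxeter groups we show that homotheties of direct components account for all the exceptions.

\begin{thmintro}\label{thm:index}
A Coxeter group of finite rank is isomorphic to a proper subgroup of finite index if and only if it has an affine component.
\end{thmintro}

\subsection{Towers of reflection subgroups}

A \emph{tower} is a strictly increasing sequence of groups $W_0<W_1<\cdots$ with Coxeter generating sets $S_n$ such that the systems $(W_n,S_n)$ are pairwise isomorphic, and each $W_n$ is a reflection subgroup of $(W_{n+1},S_{n+1})$ having $S_n$ as a set of canonical generators. We show in Proposition~\ref{prop:reduction} that if $W$ is not co-Hopfian, then there is a tower with a copy of $W$ between any two consecutive terms. The terms themselves need not be isomorphic to $W$. Theorem~\ref{thm:main} is then deduced from the following alternative.

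\begin{thmintro}\label{thm:tower}
Every tower $(W_n,S_n)_{n\geq0}$ satisfies one of the following.
\begin{itemize}
\item[(1)] There is $g\in\bigcup_n W_n$ such that, for all large $n$, the group $W_n$ acts without inversions on a tree in which $g$ is hyperbolic and centralizes the stabilizer of an edge of its axis.
\item[(2)] For all large $n$ there is a parabolic subgroup $P_n\leq W_n$, generated by a conjugate of a dilatable subset of $S_n$, such that $P_n$ is a subgroup of finite index in $P_{n+1}$.
\end{itemize}
\end{thmintro}

The idea is to view a tower as a sequence of subdivisions of a single chamber. New walls appear at each step and the old ones persist. This monotonicity takes the place of the shortening argument of \cite{RS}. A quantitative form of Caprace's strong parallel wall theorem shows that, in the limit, the walls between some pair of parallel walls contain a densely ordered chain. We choose such a chain with minimal parabolic closure $P$. If $P$ is a union of affine groups of rank at least $3$, we obtain (2). Otherwise all but finitely many of the walls crossing the chain are orthogonal to $P$. The chain then cuts a chamber along a visual splitting, and this gives (1).

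\section{Preliminaries}

\subsection{Roots and walls}

We identify the chambers of $(W,S)$ with the elements of $W$ and write $d$ for the gallery distance. We identify the roots of the standard root system with the half-spaces of the Davis complex, a complete CAT(0) space on which $W$ acts properly \cite{Davis}. A root $\alpha$ is usually regarded as a set of chambers, with complement $-\alpha$, wall $\partial\alpha$ and reflection $r_\alpha$. The positive roots are those containing $1$. We denote the simple roots by $\alpha_s$ and the Tits form by $(\cdot,\cdot)$.

Two walls \emph{cross} if they are distinct and meet. A \emph{chain} is a set of roots totally ordered by inclusion. For $\alpha\subsetneq\beta$, the \emph{interval} $[\alpha,\beta]$ is the set of roots $\gamma$ with $\alpha\subset\gamma\subset\beta$. Note that $\alpha\subsetneq r\alpha$ is impossible if $r$ is an involution.

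\begin{lem}\label{lem:walls}
\begin{itemize}
\item[(i)] Two roots $\alpha,\beta$ are nested if and only if $(\alpha,\beta)\geq1$. Their walls cross if and only if $|(\alpha,\beta)|<1$, if and only if the four sets $\pm\alpha\cap\pm\beta$ are nonempty. There is $\varepsilon>0$ such that $|(\alpha,\beta)|\geq\varepsilon$ whenever $(\alpha,\beta)\neq0$.
\item[(ii)] Intervals are finite. A wall crossing $\partial\alpha$ and $\partial\beta$ crosses $\partial\gamma$ for every $\gamma\in[\alpha,\beta]$. Given a strictly increasing sequence of roots indexed by $\Z$, every chamber lies in some, but not all, of its terms.
\item[(iii)] The cardinality of a set of pairwise crossing walls is bounded in terms of $(W,S)$.
\item[(iv)] There are numbers $\rho_l\to\infty$, depending only on $(W,S)$, such that for every chain $\alpha_0\subsetneq\dots\subsetneq\alpha_l$, either $(\alpha_0,\alpha_l)\geq\rho_l$ or all the $r_{\alpha_i}$ lie in one irreducible affine parabolic subgroup.
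\end{itemize}
\end{lem}

\begin{proof}
For (i), see \cite[Lemma~3]{Cap}; the constant $\varepsilon$ exists because the finite dihedral subgroups have bounded order. Assertion (ii) follows from (i) and the fact that two chambers are separated by finitely many walls. Assertion (iii) is \cite[Lemma~3]{NR}, and (iv) is Caprace's theorem on chains of roots \cite[Section~1.3]{Cap}.
\end{proof}

\subsection{Reflection subgroups}\label{sect:refl}

By a \emph{reflection subgroup} we mean a subgroup $H$ generated by a finite set $T$ of reflections. The \emph{roots of $H$} are the roots $\alpha$ with $r_\alpha\in H$. Their walls partition the set of chambers into \emph{$H$--chambers}.

\begin{lem}\label{lem:refl}
\begin{itemize}
\item[(i)] The group $H$ acts simply transitively on the $H$--chambers. Each $H$--chamber $K$ is the intersection of a unique minimal set $\Pi_K$ of roots of $H$. The corresponding reflections form a Coxeter generating set $S_K$ of $H$, and $|S_K|\leq|T|$. The map $h\mapsto hK$ identifies the chambers and roots of $(H,S_K)$ with the $H$--chambers and the roots of $H$. Every reflection in $H$ is $H$--conjugate to an element of $T$.
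\item[(ii)] Let $\Pi'$ be a finite set of positive roots whose pairwise products lie in $\{-\cos(\pi/m)\mid m\geq2\}\cup(-\infty,-1]$, and let $H$ be generated by their reflections. Then $\Pi'=\Pi_K$, where $K$ is the $H$--chamber containing $1$.
\item[(iii)] If $P$ is a parabolic subgroup of $W$, then $P\cap H$ is parabolic in $(H,S_K)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i) and (ii), see \cite{Deo89} and \cite{Dyer}. For (iii), write $P$ as the stabilizer of a linear form in the Tits cone. This form is negative on only finitely many positive roots of $H$, so it lies in the Tits cone of the root basis $\Pi_K$. Its stabilizer in $H$ is therefore parabolic \cite[Section~1.2]{Kr}.
\end{proof}

The sets $S_K$ are the sets of \emph{canonical generators} of $H$. They are conjugate in $H$, and their Coxeter matrix is the \emph{type} of $H$. Each $H$--chamber consists of $[W:H]$ chambers.

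\subsection{Parabolic subgroups}

Every finite subgroup lies in a finite parabolic subgroup, so there are finitely many conjugacy classes of finite subgroups. A parabolic subgroup properly contained in another one is parabolic in it and has smaller rank. Intersections of parabolic subgroups are parabolic, and $\Pc(X)$ denotes the smallest parabolic subgroup containing $X$.

An infinite irreducible Coxeter group is virtually abelian if and only if it is affine. In that case its proper parabolic subgroups are finite and its nontrivial normal subgroups have finite index. Its chambers and roots may then be viewed as alcoves and half-spaces of a Euclidean space.

\begin{lem}\label{lem:parabolic}
Let $J\subset S$ be irreducible, with $W_J$ infinite.
\begin{itemize}
\item[(i)] The normalizer of $W_J$ is the parabolic subgroup $W_J\times W_{J^\perp}$, and it contains no other conjugate of $W_J$. Proper parabolic subgroups of $W_J$ have infinite index.
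\item[(ii)] If $J$ is not affine and $\Pc(t)=W_J$, then $\la t\ra$ has finite index in the centralizer of $t$ in $W_J$.
\item[(iii)] The parabolic closure of a reflection subgroup of irreducible affine type and rank at least $3$ is irreducible affine of rank at least $3$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), see \cite[Propositions~4.2 and~5.5]{Deo82} and \cite[Section~3.1]{Kr}. These references show that $W_J$ is conjugate to no other standard parabolic subgroup, which gives the assertion on conjugates. Assertion (ii) is \cite[Corollary~6.3.10]{Kr}, and (iii) is \cite[Proposition~16]{Cap}.
\end{proof}

We write $\Pc(\alpha,\beta)$ for $\Pc(\{r_\alpha,r_\beta\})$. A root $\gamma$ is \emph{$t$--essential} if $t^p\gamma\subsetneq\gamma$ for some $p\in\Z$.

\begin{lem}\label{lem:pairs}
Let $\alpha\subsetneq\beta$, and put $t=r_\beta r_\alpha$ and $P=\Pc(\alpha,\beta)$.
\begin{itemize}
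\item[(i)] The group $P$ is infinite and irreducible, and contains $r_\gamma$ for all $\gamma\in[\alpha,\beta]$. Every infinite irreducible parabolic subgroup is of this form.
\item[(ii)] We have $P=\Pc(t)$, and $P$ is generated by the reflections in the $t$--essential roots.
\item[(iii)] If the wall of a reflection $r$ crosses all walls of $\la r_\alpha,r_\beta\ra$, then either $r$ centralizes $\la r_\alpha,r_\beta\ra$, or $P$ is affine and contains $r$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), see \cite[Lemma~17]{Cap} and \cite[Corollary~F]{CM}. By \cite[Lemma~2.7]{CM}, which rests on \cite{Kr}, the reflections in the $t$--essential roots generate the product of the infinite components of $\Pc(t)$. Since $\alpha$ and $\beta$ are $t$--essential, (ii) follows. Assertion (iii) combines Lemma~11, Proposition~16 and Lemma~17 of \cite{Cap}.
\end{proof}

\subsection{Visual splittings}\label{sect:visual}

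The Bass--Serre tree of a separation $S=L\sqcup C\sqcup R$ has an edge $e=[u,v]$ such that $u$, $e$ and $v$ have stabilizers $W_{L\cup C}$, $W_C$ and $W_{C\cup R}$. An edge other than $e$ is \emph{on the left} if it is closer to $u$ than to $v$, and \emph{on the right} otherwise.

\begin{lem}\label{lem:sides}
Suppose that a reduced expression of $w$ begins with $cs$, where $c\in W_C$ and $s\in S\setminus C$. Then $w\notin c\alpha_s$. The edge $we$ is on the left if $s\in L$, and on the right if $s\in R$.
\end{lem}

\begin{proof}
The corresponding minimal gallery leaves $c\alpha_s$ at the step from $c$ to $cs$, and does not return. No prefix $w'$ from $cs$ onwards lies in $W_C$, so the edges $w'e$ are distinct from $e$. Consecutive ones share a vertex, since every generator fixes $u$ or $v$. Hence they all lie on the same side as $cse$, which contains $u$ if $s\in L$ and $v$ if $s\in R$.
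\end{proof}

The next lemma detects extensible separations without reference to $S$. Its proof uses the construction of M.~Mihalik and S.~Tschantz \cite{MT}.

\begin{lem}\label{lem:intrinsic}
Suppose that $W$ acts without inversions on a tree $Y$, and that some hyperbolic element $g$ centralizes the stabilizer of an edge $f$ of its axis. Then $S$ has an extensible separation.
\end{lem}

\begin{proof}
Choose a finite subtree $D\subset Y$ containing a fixed vertex of each finite group $\la s,t\ra$ with $s,t\in S$, possibly equal. Attach to each vertex and edge of $D$ the group generated by the elements of $S$ which fix it. Comparing presentations shows that the fundamental group of this tree of groups is $W$. Its Bass--Serre tree $Y'$ maps equivariantly to $Y$, sending edges to edges. So $g$ is hyperbolic in $Y'$, and the image of its axis, being connected and $g$--invariant, contains $f$. Let $e$ be an edge of that axis which maps to $f$. Then $g$ centralizes the stabilizer of $e$.

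After conjugating $g$, we may assume that $e$ lies in the fundamental domain $D\subset Y'$. Collapsing all edges outside the orbit of $e$ gives the tree of a separation $S=L\sqcup C\sqcup R$. In this tree $g$ is hyperbolic, its axis contains $e$, and it centralizes $W_C$. Thus $W_C$ fixes all the edges $g^pe$, and hence the whole axis. The two edges of the axis next to $e$ are $ae$ and $be$, with $a\in W_{L\cup C}\setminus W_C$ and $b\in W_{C\cup R}\setminus W_C$. Their stabilizers are parabolic subgroups of rank $|C|$ containing $W_C$. Therefore $a$ and $b$ normalize $W_C$.
\end{proof}

\section{Two constructions of self-embeddings}

\begin{prop}\label{prop:construct}
If $S$ has an extensible separation or a dilatable subset, then $W$ has a proper reflection subgroup of the same type as $(W,S)$.
\end{prop}

We shall find positive roots $(\alpha'_s)_{s\in S}$, not all simple, such that
\begin{equation}\label{eq:gram}
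(\alpha'_s,\alpha'_t)=(\alpha_s,\alpha_t)\ \text{ if }m_{st}<\infty,\qquad
(\alpha'_s,\alpha'_t)\leq-1\ \text{ if }m_{st}=\infty .
\end{equation}
By Lemma~\ref{lem:refl}(ii), their reflections then generate a subgroup as required.

\subsection{Extending a separation}

Let $S=L\sqcup C\sqcup R$ be extensible. The normalizer of $W_C$ permutes the $W_C$--chambers, on which $W_C$ is transitive. Hence there are $a\in W_{L\cup C}\setminus W_C$ and $b\in W_{C\cup R}\setminus W_C$ which permute the roots $\alpha_s$ with $s\in C$. Choose $m\geq1$ such that $g=(ba)^m$ fixes these roots. Put $\alpha'_s=\alpha_s$ for $s\in L\cup C$ and $\alpha'_s=g\alpha_s$ for $s\in C\cup R$. Only the pairs $s\in L$, $t\in R$ need to be checked in \eqref{eq:gram}.

The edges $e,be,bae,\dots,ge$ form a geodesic of length $2m+1$ from $u$ to $gv$. By Lemma~\ref{lem:sides}, if $w\notin\alpha_s$ then $we$ lies beyond the end $u$ of this geodesic, and if $w\notin g\alpha_t$ then $we$ lies beyond the end $gv$. These possibilities exclude each other. So $-\alpha_s\subset g\alpha_t$, which means that $(\alpha'_s,\alpha'_t)\leq-1$. The second possibility does not occur for $w\in S\cup\{1\}$, so $\alpha'_t$ is positive and not simple.

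\subsection{Dilating an affine subset}\label{sect:dilate}

Let $J$ be dilatable. For each component $X$ of $\Gamma\setminus(J\cup J^\perp)$, choose $j(X)\in J$ with no neighbor in $X$. We regard the roots of $W_J$ as affine functions on its Euclidean space. The constant function $1$ is then a combination $\delta$ of the $\alpha_j$, $j\in J$, with positive coefficients, and $\delta$ is orthogonal to each $\alpha_j$.

Let $o$ be the barycenter of the fundamental alcove and $v_j$ its vertex opposite $\partial\alpha_j$. Choose an integer $N\geq1$ such that, for all $j$, the translation $\tau_j$ by $N(v_j-o)$ lies in $W_J$. Let $h$ and $h_j$ be the homotheties of ratio $N+1$ centered at $o$ and $v_j$. Then $h=\tau_jh_j$. For $i\in J$, the image under $h$ of the half-space $\alpha_i$ is therefore a root $\alpha'_i$, and
\[
\alpha'_i=\tau_j\alpha_i\quad(j\neq i),\qquad \alpha'_i=\alpha_i+c_i\delta,\qquad \tau_i\inv\alpha'_i=\alpha_i+c'_i\delta
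\]
with $c_i,c'_i>0$. Put $\alpha'_s=\alpha_s$ for $s\in J^\perp$, and $\alpha'_x=\tau_{j(X)}\alpha_x$ for $x\in X$. All these roots are positive, and the $\alpha'_i$ with $i\in J$ are not simple.

Products are unchanged within $J$ and within each set $X\cup(J\setminus\{j(X)\})$. They are also unchanged for pairs meeting $J^\perp$, since $W_J$ fixes $\alpha_s$ for $s\in J^\perp$. If $x\in X$ and $j=j(X)$, then
\[
(\alpha'_j,\alpha'_x)=(\alpha_j+c'_j\delta,\alpha_x)\leq(\alpha_j,\alpha_x)=-1 .
\]
If $x$ and $y$ lie in different components, then $(\alpha'_x,\alpha'_y)=(\alpha_x,\tau\alpha_y)$ for some $\tau\in W_J$. Since $\tau\alpha_y-\alpha_y$ is a nonnegative combination of the $\alpha_j$, this product is at most $(\alpha_x,\alpha_y)=-1$. This proves \eqref{eq:gram} and Proposition~\ref{prop:construct}.\qed

\section{Chains of roots}

\subsection{Walls which cross a long chain}

\begin{lem}\label{lem:cross}
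There is a constant $B=B(W,S)$ with the following property. Let $\gamma_1\subsetneq\dots\subsetneq\gamma_B$ be a chain such that the groups $\Pc(\gamma_i,\gamma_{i+1})$ are all equal to the same group $P$. If $\partial\beta$ crosses every $\partial\gamma_i$, then either $r_\beta\in P$ or $\beta$ is orthogonal to all roots of $P$.
\end{lem}

\begin{proof}
We may assume that $P=W_J$, that $r_\beta\notin P$ and that $\beta$ is positive. Then the whole $P$--orbit of $\beta$ is positive. If $s\in J$ and $(\beta,\alpha_s)>0$, applying $s$ lowers the sum of the coefficients of $\beta$ by at least $2\varepsilon$. So after moving $\beta$ and the chain by an element of $P$, we may assume that the linear form $\ell=-(\beta,\cdot)$ is nonnegative on the positive roots of $P$. Suppose that $\ell$ does not vanish on all of them, so that $J_0=\{s\in J\mid \ell(\alpha_s)=0\}$ is a proper subset of $J$.

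Let $\gamma\subsetneq\gamma'$ be positive roots with $\Pc(\gamma,\gamma')=P$. Let $\eta,\eta'$ be the positive roots of the canonical generators of $\la r_\gamma,r_{\gamma'}\ra$ associated with the chamber $1$, and put $b=-(\eta,\eta')\geq1$. The positive roots of this dihedral group form two chains. The one containing $\gamma$ and $\gamma'$ is, say, $(u_{k+1}\eta+u_k\eta')_{k\geq0}$, where $u_0=0$, $u_1=1$ and $u_{k+1}=2bu_k-u_{k-1}$. Since $u_{k+1}-u_k\geq1$, we get
\[
\ell(\gamma')-\ell(\gamma)\geq\ell(\eta)+\ell(\eta')\geq\varepsilon .
\]
Indeed, $\ell(\eta)=\ell(\eta')=0$ would imply $\Pc(\gamma,\gamma')\leq W_{J_0}$.

After possibly replacing the $\gamma_i$ by their opposites, at least $B/2$ consecutive terms of the chain are positive. The largest of them satisfies $\ell\geq(B/2-1)\varepsilon$. For $B\geq2+2/\varepsilon$ its wall does not cross $\partial\beta$, a contradiction.
\end{proof}

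\subsection{A quantitative parallel wall theorem}

The case $k=2$ of the next proposition is the strong parallel wall theorem of \cite[Section~1.2]{Cap}. We follow the outline of the proof given there, using Lemma~\ref{lem:walls}(iv) to shorten it.

\begin{prop}\label{prop:parallel}
For each $k$ there is a constant $Q(k)$, depending only on $k$ and $(W,S)$, such that $d(\alpha,-\beta)\leq Q(k)$ whenever $\alpha\subsetneq\beta$ and $|[\alpha,\beta]|\leq k$.
\end{prop}

\begin{proof}
Choose chambers $x\in\alpha$ and $y\in-\beta$ at minimal distance. Let $\Phi(x,y)$ be the set of the $d(x,y)$ roots which contain $x$ but not $y$. By minimality, $x$ is adjacent to $r_\alpha x$ and $y$ is adjacent to $r_\beta y$. We claim that
\begin{equation}\label{eq:acute}
(\gamma,\alpha)>0\quad\text{and}\quad(\gamma,\beta)>0\qquad\text{for all }\gamma\in\Phi(x,y).
\end{equation}
If $(\gamma,\alpha)\leq0$, then $r_\gamma\alpha$ is a nonnegative combination of $\alpha$ and $\gamma$, so it contains $x$. Then $r_\gamma x$ lies in $\alpha$ and is closer to $y$ than $x$ is, a contradiction. The other inequality is symmetric. Minimality also excludes $\gamma\subsetneq\alpha$ and $\beta\subsetneq\gamma$. Hence a root of $\Phi(x,y)$ whose wall crosses neither $\partial\alpha$ nor $\partial\beta$ belongs to $[\alpha,\beta]$.

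Two roots of $\Phi(x,y)$ are nested unless their walls cross. By Ramsey's theorem, Lemma~\ref{lem:walls}(iii) and symmetry, it therefore suffices to bound the length $l$ of a chain $\gamma_0\subsetneq\dots\subsetneq\gamma_l$ in $\Phi(x,y)$ whose walls all cross $\partial\alpha$.

The root $\gamma^*=r_\alpha\gamma_0$ contains $x$, because only $\partial\alpha$ separates $x$ from $r_\alpha x$. Since $(\gamma^*,\alpha)<0$, it also contains $y$, by \eqref{eq:acute}. So $\gamma^*\not\subset\gamma_l$. Moreover $\gamma_l\not\subset\gamma^*$, for otherwise $\gamma_0\subsetneq r_\alpha\gamma_0$. Thus $(\gamma^*,\gamma_l)<1$, and
\[
(\gamma_0,\gamma_l)=(\gamma^*,\gamma_l)+2(\gamma_0,\alpha)(\alpha,\gamma_l)<3 .
\]
If $l$ is large, Lemma~\ref{lem:walls}(iv) shows that the $r_{\gamma_i}$ lie in an irreducible affine parabolic subgroup $A$. The parabolic closure of any two distinct nested roots of $A$ is $A$. By Lemma~\ref{lem:cross} and \eqref{eq:acute}, we have $r_\alpha\in A$.

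Scale the Euclidean space of $A$ so that consecutive parallel walls are at distance between $1$ and $c$, where $c$ depends only on $(W,S)$. Let $n(\gamma)$ be the inner unit normal of a root $\gamma$ of $A$. Let $z$ be a vector from an interior point of the alcove containing $y$ to an interior point of the alcove containing $x$. Then $z\cdot n(\gamma_0)\geq l$. By \eqref{eq:acute}, no root with normal $n(\gamma^*)$ belongs to $\Phi(x,y)$, so $z\cdot n(\gamma^*)\leq c$. Now
\[
n(\gamma_0)-n(\gamma^*)=2(\gamma_0,\alpha)\,n(\alpha)\qquad\text{and}\qquad 0<(\gamma_0,\alpha)<1 .
\]
For $l>c$ it follows that $z\cdot n(\alpha)\geq(l-c)/2$. So $\Phi(x,y)$ contains at least $(l-c)/2c-1$ roots of $A$ with normal $n(\alpha)$.

None of their walls crosses $\partial\alpha$. If $B$ of them crossed $\partial\beta$, then Lemma~\ref{lem:cross} and \eqref{eq:acute} would give $r_\beta\in A$. But then $\partial\beta$ would be a Euclidean hyperplane parallel to $\partial\alpha$, and would cross none of them. Hence all but at most $B$ of these roots lie in $[\alpha,\beta]$. This gives $(l-c)/2c-1\leq k+B$, which bounds $l$.
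\end{proof}

\section{Towers}

\subsection{From a self-embedding to a tower}

\begin{prop}\label{prop:reduction}
Let $\varphi\colon W\to W$ be injective and not surjective. Then there is a tower $(W_n,S_n)$ with the following property: for each $n$ there are a group $G_n$ with $W_n\leq G_n\leq W_{n+1}$ and an isomorphism $G_n\to W$ which sends the reflections of $W_n$ to reflections of $(W,S)$. If $\varphi(W)$ has finite index in $W$, then each $W_n$ has finite index in $W_{n+1}$.
\end{prop}

\begin{proof}
We may replace $\varphi$ by any positive power. Let $\mathcal M$ be the finite set of conjugacy classes of maximal finite subgroups. Choose $f\colon\mathcal M\to\mathcal M$ such that $\varphi(M)$ is contained in a member of $f([M])$ for all $[M]$. Passing to powers of $\varphi$ and $f$, we may assume that $f^2=f$. If $[M]\in f(\mathcal M)$, then $\varphi(M)$ is conjugate to $M$, so $\varphi$ permutes the finitely many conjugacy classes of elements of $W$ which meet $M$. Passing to a further power, we may assume that $\varphi$ sends each element of each such $M$ to a conjugate of itself.

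For $s\in S$, choose a maximal finite subgroup $M_s$ containing $\varphi(s)$ with $[M_s]\in f(\mathcal M)$. The $M_s$ are parabolic, so they generate a reflection subgroup $H$, and $\varphi(W)\leq H$. By Lemma~\ref{lem:refl}(i), every reflection in $H$ is conjugate into some $M_s$. Hence $\varphi$ sends reflections in $H$ to reflections in $H$.

It follows that the groups $H_n=\varphi^n(H)$ are reflection subgroups of bounded rank. The finite entries of their types are orders of elements of $W$, so only finitely many types occur. Choose $a$ and $b\geq a+2$ such that $H_a$ and $H_b$ have the same type. We have
\[
H_b<\varphi^{a+1}(W)\leq H_a ,
\]
and the first inclusion is strict. Each reflection in $H_b$ is $H_b$--conjugate to $\varphi^b(r)$ for a reflection $r\in H$, so its preimage under $\varphi^{a+1}$ is a reflection.

Let $\psi\colon H_a\to H_b$ be an isomorphism matching canonical generators. The direct limit of $H_a\xrightarrow{\psi}H_a\xrightarrow{\psi}\cdots$ is the union of a tower in which every pair $W_n<W_{n+1}$ is a copy of the pair $H_b<H_a$. Let $G_n$ be the corresponding copy of $\varphi^{a+1}(W)$. The last assertion holds because $H_b\geq\varphi^{b+1}(W)$.
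\end{proof}

\subsection{The limit root system}

\emph{Until the end of Section~\ref{sect:ladders} we fix a tower $(W_n,S_n)_{n\geq 0}$.} All constants attached to $(W_n,S_n)$ are independent of $n$.

By Lemma~\ref{lem:refl}(i), there is a $W_n$--equivariant surjection from the chambers of $W_{n+1}$ to those of $W_n$, under which the preimage of a root is a root. Let $\Omega$ be the inverse limit of these sets. The group $\bigcup_nW_n$ acts on $\Omega$. The preimages in $\Omega$ of the chambers and roots of $W_n$ are called chambers and roots \emph{of level $n$}. A root of level $n$ is also of level $n+1$, and a root $\alpha$ is of level $n$ exactly when $r_\alpha\in W_n$. Inclusion of roots and crossing of walls are set-theoretic conditions, so they do not depend on the level. The Tits form may depend on it.

From now on an interval $[\alpha,\beta]$ consists of roots of all levels. It may be infinite, but it has finitely many roots of any given level.

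Let $\alpha\subsetneq\beta$. For $n$ large, let $P_n(\alpha,\beta)$ be the parabolic closure of $\{r_\alpha,r_\beta\}$ in $W_n$. By Lemma~\ref{lem:refl}(iii) these groups increase with $n$. We denote their union by $P(\alpha,\beta)$.

\begin{lem}\label{lem:chaincond}
Let $\alpha\subsetneq\beta$ and $\alpha'\subsetneq\beta'$.
\begin{itemize}
\item[(i)] If $r_{\alpha'},r_{\beta'}\in P(\alpha,\beta)$, in particular if $[\alpha',\beta']\subset[\alpha,\beta]$, then $P(\alpha',\beta')\leq P(\alpha,\beta)$. If these groups are equal, then $P_n(\alpha',\beta')=P_n(\alpha,\beta)$ for all large $n$.
\item[(ii)] Strictly monotone sequences of groups of the form $P(\alpha,\beta)$ have bounded length.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the two reflections lie in $P_n(\alpha,\beta)$ for large $n$, so $P_n(\alpha',\beta')\leq P_n(\alpha,\beta)$. In case of equality the roles can be exchanged. If the inclusion is strict, then $r_\alpha$ or $r_\beta$ lies outside every $P_n(\alpha',\beta')$. So a finite strictly monotone sequence as in (ii) gives a strictly monotone sequence of parabolic subgroups of some $W_n$. Its length is bounded in terms of $|S_0|$.
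\end{proof}

\subsection{Infinite intervals}

\begin{lem}\label{lem:finite}
If $[\alpha,\beta]$ is finite, then $P(\alpha,\beta)$ is contained in some $W_m$.
\end{lem}

\begin{proof}
Let $k=|[\alpha,\beta]|$ and $t=r_\beta r_\alpha$. For $n$ large, choose chambers $x\subset\alpha$ and $y\subset-\beta$ of level $n$ at minimal distance. By Proposition~\ref{prop:parallel},
\[
d(x,tx)\leq d(x,r_\beta x)+1\leq2d(x,y)\leq2Q(k).
\]
If $\gamma$ is a $t$--essential root of level $n$, then $x$ lies in some but not all of the roots $t^p\gamma$. So some wall $t^p\partial\gamma$ separates $x$ from $tx$. Thus the $t$--essential roots of level $n$ have at most $2Q(k)$ walls modulo $\la t\ra$. Neither this bound nor the notion of a $t$--essential root depends on $n$. Hence all $t$--essential roots are of some fixed level $m$, and Lemma~\ref{lem:pairs}(ii) gives the result.
\end{proof}

\begin{prop}\label{prop:dense}
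There exists an infinite interval. Moreover, every infinite interval $[\alpha,\beta]$ contains a root $\gamma$ such that $[\alpha,\gamma]$ and $[\gamma,\beta]$ are both infinite.
\end{prop}

\begin{proof}
Each irreducible component of $W_n$ lies in a unique component of $W_{n+1}$. Up to eventual equality, there are at most $|S_0|$ increasing sequences $(U_n)$ of components. Since the tower is strictly increasing, one of these sequences is contained in no $W_m$. Finite subgroups have bounded order, so its terms are infinite for large $n$. By Lemma~\ref{lem:pairs}(i) we can write $U_n=P_n(\alpha_n,\beta_n)$. By Lemma~\ref{lem:chaincond}, the groups $P(\alpha_n,\beta_n)$ increase and are eventually constant. So one of them contains all the $U_n$, and the corresponding interval is infinite by Lemma~\ref{lem:finite}.

Now let $[\alpha,\beta]$ be infinite. Two of its roots are nested unless their walls cross. By Ramsey's theorem and Lemma~\ref{lem:walls}(iii), it contains an infinite strictly monotone sequence $(\gamma_j)_{j\geq0}$. Passing to opposite roots if necessary, we may assume that the sequence increases. By Lemma~\ref{lem:chaincond}, there is $j$ such that $P(\gamma_0,\gamma_j)$ contains all the $r_{\gamma_i}$. Only finitely many $\gamma_i$ are of any given level, so $[\gamma_0,\gamma_j]$ is infinite by Lemma~\ref{lem:finite}. Take $\gamma=\gamma_j$.
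\end{proof}

\section{Ladders}\label{sect:ladders}

By Proposition~\ref{prop:dense} and Lemma~\ref{lem:chaincond}(ii), we can fix an infinite interval $I=[\omega,\omega']$ for which $P=P(\omega,\omega')$ is minimal. Put $P_n=P_n(\omega,\omega')$. For every infinite interval $[\alpha,\beta]\subset I$, Lemma~\ref{lem:chaincond}(i) gives
\begin{equation}\label{eq:minimal}
P_n(\alpha,\beta)=P_n\qquad\text{for all large }n .
\end{equation}
We say that $P$ is \emph{Euclidean} if $P_n$ is affine of rank at least $3$ for all large $n$. Since the $P_n$ increase, in the remaining cases either they are all infinite dihedral, or they are non-affine for all large $n$.

A \emph{ladder} is an increasing sequence $\lambda=(\alpha_i)_{i\in\Z}$ in $I$ such that all the intervals $[\alpha_i,\alpha_{i+1}]$ are infinite. By repeated use of Proposition~\ref{prop:dense}, every infinite subinterval of $I$ contains a ladder.

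\subsection{Reflections transverse to a ladder}

A reflection is \emph{transverse} to $\lambda$ if its wall crosses every $\partial\alpha_i$. Let $F(\lambda)$ be the group generated by the reflections of $P$ which are transverse to $\lambda$.

\begin{lem}\label{lem:transverse}
A reflection which is transverse to a ladder either lies in $P$ or fixes every root of $P$.
\end{lem}

\begin{proof}
By \eqref{eq:minimal}, Lemma~\ref{lem:cross} applies to $\alpha_1,\dots,\alpha_B$ in $W_n$ for all large $n$.
\end{proof}

\begin{lem}\label{lem:F}
Suppose that $P$ is not Euclidean, and let $\lambda=(\alpha_i)$ be a ladder. Then $F(\lambda)$ is finite. If $M$ is its order, then $\alpha_{i-M}\subset f\alpha_i\subset\alpha_{i+M}$ for all $f\in F(\lambda)$ and all $i$.
\end{lem}

\begin{proof}
If the $P_n$ are infinite dihedral, then $F(\lambda)$ is trivial. So assume that $P_n$ is non-affine for large $n$. Let $\Psi$ be the set of roots $\beta$ of $P$ such that $r_\beta$ is transverse to $\lambda$.

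Fix $\beta\in\Psi$ and $i\in\Z$. The interval $[\alpha_i,\alpha_{i+1}]$ contains arbitrarily long chains. By \eqref{eq:minimal} and Lemma~\ref{lem:walls}(iv), we have $(\alpha_i,\alpha_{i+1})\geq3$ at all large levels. At such a level,
\[
(r_\beta\alpha_i,\alpha_{i+1})=(\alpha_i,\alpha_{i+1})-2(\alpha_i,\beta)(\beta,\alpha_{i+1})>1 ,
\]
so $r_\beta\alpha_i$ and $\alpha_{i+1}$ are nested. The inclusion $\alpha_{i+1}\subset r_\beta\alpha_i$ would give $\alpha_i\subsetneq r_\beta\alpha_i$. Hence $r_\beta\alpha_i\subset\alpha_{i+1}$. This holds for all $i$, so
\begin{equation}\label{eq:step}
\alpha_{i-1}\subset r_\beta\alpha_i\subset\alpha_{i+1}.
\end{equation}
If $\beta'\in\Psi$, then $\partial\beta'$ crosses $r_\beta\partial\alpha_i$ by \eqref{eq:step} and Lemma~\ref{lem:walls}(ii). So $r_\beta\beta'\in\Psi$. Thus $\Psi$ is invariant under $F(\lambda)$.

Suppose that $\Psi$ contains roots $\beta\subsetneq\beta'$. Take $n$ large, so that $Q=P_n(\beta,\beta')$ is contained in $P_n=P_n(\alpha_0,\alpha_1)$. All walls of $D=\la r_\beta,r_{\beta'}\ra$ cross $\partial\alpha_0$ and $\partial\alpha_1$. By Lemma~\ref{lem:pairs}(iii), the reflections $r_{\alpha_0}$ and $r_{\alpha_1}$ normalize $Q$. The normalizer of $Q$ is parabolic, so it contains $P_n$. As $P_n$ is irreducible, Lemma~\ref{lem:parabolic}(i) gives $Q=P_n$. This group is not affine, so by Lemma~\ref{lem:pairs}(iii) again, $r_{\alpha_0}$ and $r_{\alpha_1}$ centralize $t=r_{\beta'}r_\beta$. By Lemmas~\ref{lem:pairs}(ii) and~\ref{lem:parabolic}(ii), the infinite dihedral group $\la r_{\alpha_0},r_{\alpha_1}\ra$ then has a central subgroup of finite index, which is absurd.

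Hence the walls of $\Psi$ cross pairwise, and $\Psi$ is finite by Lemma~\ref{lem:walls}(iii). So $F(\lambda)$ is a reflection subgroup of some $W_n$ with finitely many reflections, and is finite. Each of its elements is a product of at most $M$ reflections $r_\beta$ with $\beta\in\Psi$. The last assertion now follows from \eqref{eq:step}.
\end{proof}

\begin{lem}\label{lem:g}
Suppose that $P$ is not Euclidean, and let $\lambda=(\alpha_i)$ be a ladder. Then there are $i<j$ and $g\in P$ such that $g$ centralizes $F(\lambda)$ and $g\alpha_i=\alpha_j$.
\end{lem}

\begin{proof}
Write $F=F(\lambda)=\{f_1,\dots,f_M\}$ and fix $i$. In the Davis complex of $W_n$, for $n$ large, the sets $\bigcap_{f\in F}f\alpha_i$ and $\bigcap_{f\in F}f(-\alpha_i)$ are closed, convex and $F$--invariant. They are nonempty by Lemma~\ref{lem:F}, so each contains a fixed point of $F$. The segment between these points meets $\partial\alpha_i$. Hence $\la F,r_{\alpha_i}\ra$ fixes a point and is finite.

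Each $P_n$ is isomorphic to a standard parabolic subgroup of $W_0$. So the number of conjugacy classes of $(M+1)$--tuples in $P_n$ which generate a finite group is at most some $c$ independent of $n$. Take $n$ such that $P_n$ contains $F$ and $r_{\alpha_0},\dots,r_{\alpha_{2c}}$. A reflection has two roots, so two of the tuples $(f_1,\dots,f_M,\alpha_i)$ with $0\leq i\leq2c$ lie in the same $P_n$--orbit.
\end{proof}

\subsection{Cutting a chamber}

If $K$ is a chamber of level $k$, we denote by $S_K$ the corresponding conjugate of $S_k$, and by $\sigma_s\supset K$ the root of $s\in S_K$.

\begin{lem}\label{lem:neck}
Let $[\alpha,\alpha']\subset I$ be infinite, with $\alpha$ and $\alpha'$ of level $k$. Then there are a chamber $K$ of level $k$, a separation $S_K=L\sqcup C\sqcup R$ and an infinite interval $[\beta^-,\beta^+]\subset[\alpha,\alpha']$ such that:
\begin{itemize}
\item[(i)] $K$ meets both $\beta^-$ and $-\beta^+$;
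\item[(ii)] $-\sigma_s\subset\beta^-$ for $s\in L$, and $-\sigma_s\subset-\beta^+$ for $s\in R$;
\item[(iii)] every $s\in C$ is transverse to every ladder in $[\beta^-,\beta^+]$.
\end{itemize}
\end{lem}

\begin{proof}
Say that a root $\beta$ \emph{cuts} $K$ if $K$ meets both $\beta$ and $-\beta$. Choose a gallery of level $k$ from a chamber in $\alpha$ to a chamber in $-\alpha'$. Suppose that $\beta\in[\alpha,\alpha']$, of level $n\geq k$, cuts none of its chambers. Then two consecutive ones satisfy $K_1\subset\beta$ and $K_2\subset-\beta$. The set $K_1\cup K_2$ is an intersection of roots, so it is convex at level $n$. It therefore contains adjacent chambers of level $n$, one in $K_1$ and one in $K_2$. Only one wall of level $n$ separates them, so $\partial\beta$ is the wall between $K_1$ and $K_2$. In particular $\beta$ is of level $k$.

Now take a ladder in $[\alpha,\alpha']$. Finitely many of its terms are of level $k$, so infinitely many cut one and the same chamber $K$. If $\beta$ cuts $K$ and $s\in S_K$, then $\sigma_s$ meets both $\beta$ and $-\beta$. So exactly one of the following holds: $-\sigma_s\subset\beta$, or $\partial\sigma_s$ crosses $\partial\beta$, or $-\sigma_s\subset-\beta$. These cases define a partition $S_K=L\sqcup C\sqcup R$. It is a separation, because $-\sigma_s$ and $-\sigma_t$ are disjoint for $s\in L$ and $t\in R$. Let $\beta^-\subsetneq\beta^+$ be two terms of the ladder which cut $K$ and define the same partition. Then (i) and (ii) hold, and (iii) follows from Lemma~\ref{lem:walls}(ii).
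\end{proof}

\subsection{Proof of Theorem~\ref{thm:tower}: the non-Euclidean case}\label{sect:nonEucl}

We assume that $P$ is not Euclidean and prove (1). The groups $F(\lambda)$ have bounded order, so we can choose a ladder $\lambda$ for which $F=F(\lambda)$ has maximal order. By Lemma~\ref{lem:g}, there are $g\in P$ centralizing $F$ and terms $\alpha\subsetneq g\alpha$ of $\lambda$. Every ladder $\mu$ in $[\alpha,g\alpha]$ satisfies $F(\mu)\geq F$, and hence $F(\mu)=F$.

Let $k$ be any integer such that $g,r_\alpha\in W_k$. Apply Lemma~\ref{lem:neck} to $[\alpha,g\alpha]$, and choose a ladder $(\beta_i)$ in $[\beta^-,\beta^+]$. By Lemma~\ref{lem:transverse}, each element of $C$ lies in $F$ or fixes every root of $P$. This has two consequences. First, $g$ centralizes $W_C=\la C\ra$. Second, $W_C$ preserves each orbit $F\beta_i$, so Lemma~\ref{lem:F} gives
\begin{equation}\label{eq:trapped}
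c\beta_i\in[\beta^-,\beta^+]\qquad\text{for all }c\in W_C\text{ and }i\in\Z .
\end{equation}

Let $W_k$ act on the tree of the separation $S_K=L\sqcup C\sqcup R$, and let $e$ be the edge of Section~\ref{sect:visual}. It remains to show that $g$ is hyperbolic and that its axis contains $e$.

Let $w\in W_k$ satisfy $wK\subset\beta_0$. By \eqref{eq:trapped} and Lemma~\ref{lem:neck}(i), we have $w\notin W_C$. So a reduced expression of $w$ over $S_K$ begins with $cs$, where $c\in W_C$ and $s\notin C$. By Lemma~\ref{lem:sides}, $wK\subset-c\sigma_s$. If $s\in R$, then $-\sigma_s\subset-\beta^+\subset-c\inv\beta_0$, and so $wK\subset-\beta_0$, a contradiction. Hence $s\in L$, and $we$ is on the left. Symmetrically, if $wK\subset-\beta_0$, then $we$ is on the right.

Apply Lemma~\ref{lem:walls}(ii) to the sequence $(g^p\alpha)_{p\in\Z}$. For large $p$ we get $g^{-p}K\subset\alpha\subset\beta_0$ and $g^pK\subset-g\alpha\subset-\beta_0$. Thus $g^{-p}e$ is on the left and $g^pe$ is on the right. Let $A$ be the fixed subtree or the axis of $g$, according as $g$ is elliptic or hyperbolic. The midpoints of $g^{-p}e$, $e$ and $g^pe$ are equidistant from $A$, and the second lies strictly between the other two. This forces $e\subset A$. Since $g^pe\neq e$, the element $g$ is hyperbolic.\qed

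\subsection{Proof of Theorem~\ref{thm:tower}: the Euclidean case}

We assume that $P$ is Euclidean and prove (2). The rank of the translation subgroup of $P_n$ is nondecreasing and bounded. Let $k$ be large enough that it is constant for $n\geq k$. Then all the indices $[P_n:P_k]$ are finite. They tend to infinity, because $P$ contains the reflections of the infinite interval $I$ and so lies in no $W_m$.

Choose a chamber $K$ of level $k$ such that $P_k=\la J\ra$ with $J\subset S_K$. We must show that $J$ is dilatable. Put $Z=S_K\setminus(J\cup J^\perp)$. If $x\in Z$, then $J\cup\{x\}$ is irreducible and is neither spherical nor affine. So it generates a group which is not virtually abelian, and $x\notin P_n$. Nor does $x$ centralize $P_n$. By Lemma~\ref{lem:cross}, the wall $\partial\sigma_x$ crosses fewer than $B$ walls in each parallel class of $P_n$.

In the Euclidean space $E_n$ of $P_n$, the half-spaces $\sigma_j$ with $j\in J$ intersect in a simplex $\Delta$. It is a fundamental domain for $P_k$, and its shape depends only on $J$. Scale $E_n$ so that $\Delta$ has volume $1$, and let $o$ be its barycenter. The alcoves of $P_n$ have volume $[P_n:P_k]\inv$ and finitely many possible shapes. So the distance between consecutive parallel walls of $P_n$ tends to $0$. Take $n$ so large that, for each $j\in J$, more than $B|Z|$ walls of $P_n$ are parallel to $\partial\sigma_j$ and lie strictly between $\partial\sigma_j$ and $o$. One of them crosses no wall $\partial\sigma_x$ with $x\in Z$. Let $\gamma_j\subsetneq\sigma_j$ be its side containing $o$.

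The inner normals of $\Delta$ satisfy a linear relation with positive coefficients, and $o$ is interior to every $\gamma_j$. Hence the half-spaces $-\gamma_j$ have no common point in $E_n$. So no chamber of level $n$ lies in all the roots $-\gamma_j$.

Suppose that some connected component $X$ of $Z$ contains a neighbor of every $j\in J$. In the Davis complex of $W_n$, the set $\bigcup_{x\in X}\partial\sigma_x$ is connected. For each $j$, it misses $\partial\gamma_j$ and meets $\partial\sigma_j$, so it lies in the interior of $-\gamma_j$. A chamber meeting this set then lies in all the $-\gamma_j$, a contradiction. Hence $J$ is dilatable.\qed

\section{Co-Hopfian Coxeter groups}

\subsection{Proof of Theorem~\ref{thm:main}}

The implication (iv)$\Rightarrow$(iii) is Proposition~\ref{prop:construct}, and (ii)$\Rightarrow$(i) is clear.

\smallskip
(iii)$\Rightarrow$(ii). Iterating the embedding gives a strictly decreasing sequence of reflection subgroups isomorphic to $W$. If two of them were conjugate, some reflection subgroup $H$ would be properly contained in a conjugate $wHw\inv$. The groups $w^nHw^{-n}$ would form a tower whose roots are all roots of $W$. Its intervals would be finite, contrary to Proposition~\ref{prop:dense}.

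\smallskip
(i)$\Rightarrow$(iv). Take the tower of Proposition~\ref{prop:reduction} and apply Theorem~\ref{thm:tower}. Fix a large $n$ and identify $W$ with $G_n$, so that $W_n\leq W\leq W_{n+1}$.

In case (1) we may assume that $g\in W_n$. Restrict the action of $W_{n+1}$ on its tree to $W$. By Lemma~\ref{lem:intrinsic}, $S$ has an extensible separation.

In case (2), let $N$ be the normalizer of $P_{n+1}$ in $W_{n+1}$. Write $P_{n+1}=\la J'\ra$, where $J'$ is a dilatable subset of a conjugate of $S_{n+1}$. With $X$ and $j(X)$ as in Section~\ref{sect:dilate}, put $C_X=(J'\cup J'^\perp)\setminus\{j(X)\}$. Then $W_{n+1}$ is the fundamental group of a star-shaped tree of groups, with central vertex group $N=\la J'\cup J'^\perp\ra$, edge groups $\la C_X\ra$ and outer vertex groups $\la C_X\cup X\ra$. So it acts on a tree $Y$ with a vertex $v$ such that the stabilizer of $v$ is $N$, and the stabilizer of each edge at $v$ has finite intersection with $P_{n+1}$.

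By Proposition~\ref{prop:reduction}, $P_n$ is a reflection subgroup of $(W,S)$. As an abstract group it is directly indecomposable, virtually abelian and not virtually cyclic. So its type in $(W,S)$ is irreducible affine of rank at least $3$. By Lemma~\ref{lem:parabolic}(iii), the same holds for its parabolic closure in $(W,S)$. After conjugating $S$, we may write this closure as $W_J$ with $J\subset S$. We shall prove that $J$ is dilatable.

We first show that $W_J$ fixes $v$. Let $\Lambda$ be the intersection of $P_n$ with the translation subgroup of $W_J$. It is an infinite subgroup of $P_{n+1}$, so its parabolic closure in $W_{n+1}$ is $P_{n+1}$. If $q\in W_J$, then $q\Lambda q\inv$ centralizes $\Lambda$, and therefore lies in $N$. As $N$ is parabolic in $W_{n+1}$, we get $qP_{n+1}q\inv\leq N$. By Lemma~\ref{lem:parabolic}(i), $q\in N$.

Next, suppose that $s\in S$ fixes $v$. Then $P_n$ and $sP_ns$ both have finite index in $P_{n+1}$, so the parabolic subgroup $W_J\cap sW_Js$ is infinite. It must equal $W_J$. Hence $s$ normalizes $W_J$, and $s\in J\cup J^\perp$.

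Now let $X$ be a component of $\Gamma\setminus(J\cup J^\perp)$. Adjacent generators have a common fixed point in $Y$. So the union of the fixed subtrees of the elements of $X$ is connected. It misses $v$, and hence lies behind a single edge $f$ at $v$. An element of $J$ with a neighbor in $X$ fixes $v$ and a point of this union, so it fixes $f$. But $W_J$ does not fix $f$, since $W_J\cap P_{n+1}$ contains the infinite group $P_n$. Therefore some element of $J$ has no neighbor in $X$. This proves (iv).

\smallskip
It remains to decide (iv). Dilatability is read directly from the Coxeter matrix. For $C\subset A\subset S$, the normalizer of $W_C$ in $W_A$ is the semidirect product of $W_C$ with the stabilizer of $\{\alpha_s\mid s\in C\}$ in $W_A$. A finite generating set of this stabilizer can be computed from the Coxeter matrix; see \cite{BH} or \cite[Section~3.1]{Kr}. Since the word problem is solvable, one can decide whether it is trivial, and so test each of the finitely many separations.\qed

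\subsection{Right-angled groups: proof of Corollary~\ref{cor:racg}}

A right-angled system has no dilatable subset, and the normalizer of $W_C$ in $W_A$ is $W_C\times W_{A\cap C^\perp}$. So a separation is extensible if and only if there are $s\in L\cap C^\perp$ and $t\in R\cap C^\perp$. In that case every path from $s$ to $t$ meets a common neighbor of $s$ and $t$. Conversely, suppose that distinct non-adjacent vertices $s,t$ have this property. Let $C$ be the set of their common neighbors and let $L$ be the component of $s$ in $\Gamma\setminus C$. This defines an extensible separation. Finally, $s$ and $t$ are joined by a path avoiding their common neighbors if and only if they are joined by an induced path of length at least $3$. The corollary now follows from Theorem~\ref{thm:main}.\qed

\subsection{Finite index: proof of Theorem~\ref{thm:index}}

If $W$ has an affine component, a homothety of that component as in Section~\ref{sect:dilate} gives a proper subgroup of finite index isomorphic to $W$. This also works in type $\widetilde A_1$.

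Conversely, suppose that $W$ is isomorphic to a proper subgroup of finite index. In the tower of Proposition~\ref{prop:reduction} all indices are then finite. Let $I$, $P$ and $P_n$ be as in Section~\ref{sect:ladders}. If $P$ is Euclidean, take $K$, $C$ and $\beta^\pm$ from Lemma~\ref{lem:neck} applied to $I$. Otherwise take them, together with $F$ and $(\beta_i)$, from Section~\ref{sect:nonEucl}. Fix a large $n$. Then $K$ is a finite convex union of chambers of level $n$. By Lemma~\ref{lem:neck}(i) and~(ii),
\begin{equation}\label{eq:slab}
\varnothing\neq(\beta^+\setminus\beta^-)\cap\bigcap_{s\in C}\sigma_s\subset K .
\end{equation}
The set in \eqref{eq:slab} is a union of $H$--chambers, where $H=\la C,r_{\beta^-},r_{\beta^+}\ra$. So $H$ has finite index in $W_n$. By Lemma~\ref{lem:transverse}, $H$ normalizes $P_n$. Thus the normalizer of $P_n$ is a parabolic subgroup of finite index. By Lemma~\ref{lem:parabolic}(i), it contains all infinite components of $W_n$, and $P_n$ is one of them.

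We claim that $P_n$ is affine. We may assume that $P$ is not Euclidean. Given $z\in\beta_1\setminus\beta_0$, choose $c\in W_C$ with $cz\in\bigcap_{s\in C}\sigma_s$. By \eqref{eq:trapped} and \eqref{eq:slab}, we have $cz\in K$. Hence $\beta_1\setminus\beta_0\subset W_CK$. Each element of $C$ lies in the finite group $F$ or fixes every $P_n$--chamber, so $W_CK$ meets only finitely many $P_n$--chambers. Since $\beta_1\setminus\beta_0$ is a chamber of the dihedral group $\la r_{\beta_0},r_{\beta_1}\ra$, that group has finite index in $P_n$. So $P_n$ is virtually cyclic, and hence affine.

Thus $W_n$ has an affine component. Its translation subgroup meets the finite index subgroup $G_{n-1}\cong W$ in a nontrivial free abelian normal subgroup. By \cite[Lemma~23]{Cap}, a Coxeter group with such a subgroup has an affine component.\qed

\begin{thebibliography}{99}

\bibitem{BH} B.~Brink and R.~B.~Howlett, \emph{Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. 136 (1999), 323--351.

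\bibitem{Cap} P.-E.~Caprace, \emph{Conjugacy of $2$--spherical subgroups of Coxeter groups and parallel walls}, Algebr. Geom. Topol. 6 (2006), 1987--2029.

\bibitem{CM} P.-E.~Caprace and T.~Marquis, \emph{Open subgroups of locally compact Kac--Moody groups}, Math. Z. 274 (2013), 291--313; arXiv:1108.4934.

\bibitem{Davis} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DP} T.~Delzant and L.~Potyagailo, \emph{Endomorphisms of Kleinian groups}, Geom. Funct. Anal. 13 (2003), 396--436.

\bibitem{Deo82} V.~V.~Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982), 611--630.

\bibitem{Deo89} V.~V.~Deodhar, \emph{A note on subgroups generated by reflections in Coxeter groups}, Arch. Math. 53 (1989), 543--546.

\bibitem{Dyer} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra 135 (1990), 57--73.

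\bibitem{Fio} E.~Fioravanti, \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups}, arXiv:2608.28348.

\bibitem{Gen} A.~Genevois, \emph{Morphisms between right-angled Coxeter groups and the embedding problem in dimension two}, arXiv:1910.04230.

\bibitem{Kr} D.~Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. 3 (2009), 71--171.

\bibitem{Laz} N.~Lazarovich, \emph{Finite index rigidity of hyperbolic groups}, arXiv:2302.04484.

\bibitem{MT} M.~Mihalik and S.~Tschantz, \emph{Visual decompositions of Coxeter groups}, Groups Geom. Dyn. 3 (2009), 173--198.

\bibitem{Moioli} C.~Moioli, \emph{Graphes de groupes et groupes co-hopfiens}, PhD thesis, Universit\'e de Toulouse, 2013.

\bibitem{NR} G.~A.~Niblo and L.~D.~Reeves, \emph{Coxeter groups act on CAT(0) cube complexes}, J. Group Theory 6 (2003), 399--413.

\bibitem{RS} E.~Rips and Z.~Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. 4 (1994), 337--371.

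\bibitem{Sela} Z.~Sela, \emph{Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank $1$ Lie groups II}, Geom. Funct. Anal. 7 (1997), 561--593.

\end{thebibliography}

\end{document}
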